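\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\sigma}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Augmentation Rank and the Framing of Braid Satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornwell and Hemminger proved that augmentation rank is multiplicative for a braid satellite when companion and pattern are closed braids of full rank, and conjectured that it is always supermultiplicative. We show that if a knot has a curve of rank $r$ augmentations, then its satellite with any $p$-strand braid pattern has augmentation rank at least $pr$ in all but finitely many framings. We determine exactly which iterated torus knots have augmentation rank equal to their bridge number. We also disprove the conjecture: for every $p\ge2$ it fails, by a definite proportion, for a $p$-strand cable of the knot $8_{15}$.
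\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be an oriented knot with group $\pi_K$, meridian $m$ and Seifert longitude $\ell$. Call an invertible linear map $g$ a \emph{reflection} if it is diagonalizable and $g-1$ has rank one. A \emph{KCH irrep} of $K$ is an irreducible complex representation of $\pi_K$ in which $m$ acts as a reflection. Its \emph{peripheral value} $(\mu,\lambda)$ is the pair of eigenvalues of $m$ and $\ell$ on the image of $m-1$. Cornwell \cite{Cor17} showed that KCH irreps correspond to the augmentations of knot contact homology with $\mu\neq1$, and that dimension corresponds to rank. The largest rank is the \emph{augmentation rank} $\ar(K)$. It satisfies
\[\ar(K)\le\mr(K)\le b(K),\]
where $\mr$ is the meridional rank and $b$ the bridge number \cite{Cor14}.

All our braids close to knots, and $w(\beta)$ denotes the writhe of $\beta$. Patterns have $p\ge2$ strands, and cabling parameters $p,q$ are coprime. Put $\delta_p=\s_{p-1}\cdots\s_1\in B_p$, so that $\Delta^2=\delta_p^p$ is the full twist.

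\begin{defn}
For $\gamma\in B_p$ and $n\in\Z$, let $K_n(\gamma)$ be the satellite of $K$ with pattern $\hat\gamma$ and framing $n$. If $K=\hat\alpha$, the \emph{braid satellite} is $K(\alpha,\gamma)=K_{w(\alpha)}(\gamma)$. A \emph{curve of rank $r$} for $K$ is an irreducible algebraic curve in $(\C^*)^2$, all but finitely many points of which are peripheral values of $r$-dimensional KCH irreps.
\end{defn}

Thus $K_n(\Delta^2\gamma)=K_{n+1}(\gamma)$, and $K_n(\delta_p^q)$ is the cable $K_{p,pn+q}$. By Chevalley's theorem, $K$ has a curve of rank $r$ as soon as its rank $r$ augmentations take infinitely many peripheral values.

Cornwell and Hemminger \cite[Theorem 1.2]{CH} proved that if $\alpha\in B_k$ and $\gamma\in B_p$ satisfy $\ar(\hat\alpha)=k$ and $\ar(\hat\gamma)=p$, then $\ar(K(\alpha,\gamma))=kp$. They conjectured \cite[Conjecture 1.5]{CH} that
\begin{equation}\label{conj}
\ar(K(\alpha,\gamma))\ge\ar(\hat\alpha)\ar(\hat\gamma)
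\end{equation}
for every $\gamma$ and every $\alpha$ of minimal index. We show that \eqref{conj} is false, and that the difficulty lies in the framing. Our main result needs no relation between rank and braid index for the companion, and its first part needs nothing of the pattern.

\begin{thm}\label{main}
Let $C$ be a curve of rank $r$ for a knot $K$.
\begin{enumerate}
\item[(a)] For every $\gamma\in B_p$, we have $\ar(K_n(\gamma))\ge pr$ for all but finitely many $n\in\Z$.
\item[(b)] There is $s\in\mathbb Q$, depending only on $C$, such that $\ar(K_{p,q})\ge pr$ whenever $|q/p-s|>1$.
\item[(c)] If $C=\{\lambda\mu^n=\eta\}$ for some $n\in\Z$ and $\eta\in\C^*$, and $\gamma\in B_p$ has $\ar(\hat\gamma)=p$, then $\ar(K_n(\gamma))\ge pr$.
\end{enumerate}
\end{thm}

The theorem of Cornwell and Hemminger is the case $r=k$, $n=w(\alpha)$ of part (c). The constant $1$ in part (b) is optimal, by Theorem \ref{counter}(c) below.

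\begin{cor}\label{twists}
Let $\gamma\in B_p$ be arbitrary. If $\alpha\in B_k$ has $\ar(\hat\alpha)=k$, then $\ar(K(\alpha,\Delta^{2j}\gamma))=kp$ for all but finitely many $j$. In particular, the closure of $\Delta^{2j}\gamma$ has augmentation rank $p$ for all but finitely many $j$. For every nontrivial knot $K$, we have $\ar(K_n(\gamma))\ge2p$ for all but finitely many $n$.
\end{cor}

The second statement confirms an experimental observation in \cite[Section 5]{CH}.

For iterated cables we can say more. Let $\alpha_0\in B_k$, and let $(p_i,q_i)$, $1\le i\le N$, be cabling parameters. Define $\alpha_i$ by replacing each strand of $\alpha_{i-1}$ with $p_i$ blackboard parallels and inserting $\delta_{p_i}^{q_i}$, so that $\hat\alpha_i=K(\alpha_{i-1},\delta_{p_i}^{q_i})$. Every nontrivial iterated torus knot arises in this way with $k=1$ and $|q_1|>p_1$. It is then denoted $T(\mathbf p,\mathbf q)$, and it has bridge number $p_1\cdots p_N$ \cite{Sch}. Consider the condition
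\begin{enumerate}
\item[(L)] either $|q_i|=p_i+1$ for all $i$, or the first $i$ with $|q_i|\ne p_i+1$ has $|q_i|>p_i+1$.
\end{enumerate}

\begin{thm}\label{iterated}
If $\ar(\hat\alpha_0)=k$ and \textup{(L)} holds, then $\ar(\hat\alpha_N)=kp_1\cdots p_N$. For $k=1$, condition \textup{(L)} is also necessary. In particular, $\ar(T(\mathbf p,\mathbf q))=b(T(\mathbf p,\mathbf q))$ if and only if \textup{(L)} holds.
\end{thm}

Previously, equality was known when all $|q_i|>p_i$ and, by computer, for $T((2,2),(5,1))$. It was known to fail for $T((n,p),(n+1,1))$. These results are all in \cite{CH}. Theorem \ref{iterated} shows, for example, that equality holds for every iterated cable of $T(2,5)$.

\begin{thm}\label{counter}
Let $J$ be the closure of $\alpha=\s_2^{-1}\s_1\s_3\s_2^3\s_1^2\s_3\in B_4$. Then $\alpha$ has minimal index, $\ar(J)=3$, and the following hold.
\begin{enumerate}
\item[(a)] $\ar(K(\alpha,\s_1^3))=5$, whereas \eqref{conj} predicts at least $6$.
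\item[(b)] There is $\epsilon>0$ such that $\ar(K(\alpha,\delta_p^{p+1}))\le(3-\epsilon)p$ for all $p\ge2$, whereas \eqref{conj} predicts at least $3p$.
\item[(c)] For $\gamma\in B_p$, we have $\ar(J_8(\gamma))=3p$ if and only if $\ar(\hat\gamma)=p$. In particular, $\ar(J_{p,q})=3p$ if and only if $|q/p-8|>1$.
\end{enumerate}
\end{thm}

The knot $J$ is $8_{15}$ in the tables, though we do not use this. Its minimal braid has writhe $7$, while its rank $3$ augmentations select the framing $8$.

The closest other work is that of Gao, Gu, Li and Wang \cite{GGLW} on Whitehead doubles. They too extend a direct sum of KCH irreps across a pattern and work along curves of fixed rank. They also show that the augmentation rank of the square knot does not double. The Whitehead pattern is not a braid, so that example does not bear on \eqref{conj}. The equality $\mr=b$ is already known for all iterated torus knots, by Boileau, Dutra, Jang and Weidmann \cite{BDJW}, so Theorem \ref{iterated} is new only as a statement about $\ar$. Two of our tools are classical. Lemma \ref{companion} is a block form of Levelt's construction of hypergeometric groups (see \cite{BH}). Lemma \ref{scaling} is a case of Katz's middle convolution \cite{Katz} and its compatibility with the braid action \cite{DR}.

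Section \ref{SecGroups} presents the satellite groups, and Section \ref{SecBG} collects what we need about their representations. Theorem \ref{main} and Corollary \ref{twists} are proved in Section \ref{SecMain}, and Theorem \ref{iterated} in Section \ref{SecIter}. Section \ref{SecCounter} proves Theorem \ref{counter} and records what remains open.

\section{Braid satellites and their groups}\label{SecGroups}

The generator $\s_i$ acts on tuples of group elements by replacing the entries $(x,x')$ in positions $i,i+1$ with $(xx'x^{-1},x)$. Words act from left to right. We write $\gamma(x_i)$ for the $i$th entry of the image of $(x_1,\dots,x_p)$ under $\gamma$. These moves label the arcs of a braid diagram by Wirtinger meridians. To read off the blackboard longitude $\ell m^{w}$ of the closure, follow the knot and multiply on the left by $x^{\pm1}$ on passing under an arc labelled $x$ at a crossing of sign $\pm$.

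The complement of $\hat\gamma$ in the solid torus has group
\[G_\gamma=\langle x_1,\dots,x_p,t\mid t^{-1}x_it=\gamma(x_i)\rangle .\]
Setting $t=1$ gives $\pi_{\hat\gamma}$. By van Kampen's theorem, $\pi_{K_n(\gamma)}$ is obtained from $\pi_K*G_\gamma$ by imposing
\[m=x_1\cdots x_p,\qquad t=\ell m^n .\]
The $x_i$ are meridians of the satellite.

Suppose that $\gamma=\delta_p^q$. Fix integers $c,e$ with $qc-pe=1$ and put
\begin{equation}\label{fy}
f=t^pm^q,\quad y=t^cm^e,\qquad\text{so that}\qquad m=f^cy^{-p},\quad t=y^qf^{-e}.
\end{equation}
We have $\delta_p(x_i)=x_{i-1}$ for $i>1$, $\delta_p(x_1)=mx_pm^{-1}$, and $\delta_p^p(x_i)=mx_im^{-1}$. Hence $f$ is central and $y^{-1}x_iy=\delta_p(x_i)$. So $x_i=y^{i-1}x_1y^{1-i}$ and $m=(x_1y)^py^{-p}$, which gives the usual presentation of the cable space group:
\begin{equation}\label{cablegroup}
G_{\delta_p^q}=\langle x_1,y,f\mid f\text{ central},\ (x_1y)^p=f^c\rangle .
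\end{equation}
The element $f$ is a regular fibre, and it has slope $p(pn+q)$ on the cable. If $K=\hat\alpha$ and $n=w(\alpha)$, the cabled braid has writhe $p^2n+(p-1)q$. Its blackboard longitude is therefore
\begin{equation}\label{tprime}
t'=fx_1^{-q}.
\end{equation}

\section{Background}\label{SecBG}

\subsection{Augmentations and KCH irreps}
We use knot contact homology \cite{Ng} only through the following results.

\begin{thm}[{\cite[Theorems 1.2 and 1.10]{Cor17}}]\label{cornwell}
Every complex augmentation with $\mu\ne1$ is induced by a KCH irrep, unique up to isomorphism. The values of the augmentation on $\mu,\lambda$ form the peripheral value of this irrep, and its rank is the dimension of the irrep. If $K=\hat\alpha$ with $\alpha\in B_k$, then every rank $k$ augmentation lies on the curve $\lambda\mu^{w(\alpha)}=(-1)^{w(\alpha)}$. If one exists, this is a curve of rank $k$.
\end{thm}

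\subsection{Reduced representations}
All representations are complex and finite dimensional. For a representation $W$ and a group element $g$, put $U_g=(g-1)W$, and write $U=U_m$. Then $U_{hgh^{-1}}=hU_g$, and
\begin{equation}\label{span}
g\in\langle g_1,\dots,g_j\rangle\quad\Longrightarrow\quad U_g\subset U_{g_1}+\dots+U_{g_j}.
\end{equation}
Any subspace containing $U_g$ is $g$-invariant.

Call $W$ \emph{reduced} if neither $W$ nor $W^*$ has a nonzero invariant vector. Direct sums and extensions of reduced representations are reduced. A representation of $\pi_K$ in which $m$ is a reflection is irreducible if and only if it is reduced. Indeed, an invariant subspace either contains $U$ or is fixed pointwise by $m$, and $m$ normally generates $\pi_K$.

Suppose that $k$ meridians $m_1,\dots,m_k$ generate $\pi_K$. If $W$ is reduced, then $W=\sum U_{m_j}$, so $\dim W\le k\dim U$. We call a nonzero reduced $W$ \emph{maximal} if equality holds. For a closed braid, $k$ is taken to be the number of strands.

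\subsection{Extending and restricting}

\begin{lem}\label{extend}
Let $W$ be a reduced representation of $\pi_K$ with $m-1$ invertible on $U$. Suppose that the action of $m$ and $t=\ell m^n$ on $U$ extends to $G_\gamma$. Then $W$ extends to a reduced representation of $\pi_{K_n(\gamma)}$ with $U_{x_1}=(x_1-1)U$. It is a KCH irrep if $x_1$ is a reflection of $U$.
\end{lem}

\begin{proof}
We have $W=U\oplus\ker(m-1)$, and $t$ preserves both summands. Let the $x_i$ act trivially on the second.
\end{proof}

\begin{lem}\label{restrict}
Suppose that $\pi_K$ is generated by the meridians $g_jmg_j^{-1}$, $1\le j\le k$, with $g_1=1$. Let $W\neq0$ be a reduced representation of $\pi_{K_n(\gamma)}$. Put
\[d=\dim U_{x_1},\qquad V=\sum_iU_{x_i},\qquad D=kpd-\dim W.\]
Then $V$ is $G_\gamma$-invariant and contains $U$. Moreover $D\ge0$, and
\[\dim U\ge pd-2D/k,\qquad k\dim U-\dim\sum_jg_jU\le D.\]
If $D=0$, then $U=\bigoplus_iU_{x_i}$ and $W$ is a maximal representation of $\pi_K$.
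\end{lem}

\begin{proof}
The first claim follows from \eqref{span}, since the $x_i$ generate a normal subgroup of $G_\gamma$. The satellite group is generated by the $x_i$ and the $g_jmg_j^{-1}$, and $\sum g_jV$ contains $U_g$ for each such generator $g$. So $W=\sum g_jV$. Hence $D\ge0$ and $\dim V\ge pd-D/k$. The same argument for $W^*$ shows that the map
\[W\to\bigoplus_iU_{x_i},\qquad v\mapsto((x_i-1)v)_i,\]
has corank at most $D/k$. Its composite with $(u_i)\mapsto\sum x_1\cdots x_{i-1}u_i$ is $m-1$. This second map is onto $V$, because $x_1\cdots x_{i-1}u_i\equiv u_i$ modulo $\sum_{j<i}U_{x_j}$. Thus $\dim V-\dim U\le D/k$, which gives the first inequality. The second follows from
\[\dim\sum g_jU\ge\dim W-k(\dim V-\dim U).\]
If $D=0$, then $U=V$ has dimension $pd$ and $W=\sum g_jU$. So $W^*$ has no nonzero $\pi_K$-invariant vector. By symmetry, neither does $W$.
\end{proof}

\section{Main result}\label{SecMain}

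We apply Lemma \ref{extend} to a representation of $\pi_K$ assembled from $p$ KCH irreps on the curve $C$. Three lemmas supply the action of $G_\gamma$. They are stated in Section \ref{SecProof} and proved in Section \ref{SecLemmas}.

\subsection{Proof of the main result}\label{SecProof}
Put $\zeta=\exp(2\pi\sqrt{-1}/p)$.

\begin{lem}\label{local}
Let $\gamma\in B_p$ and $\mu_0\in\C\setminus\{0,1\}$. There are holomorphic functions $\tau_1,\dots,\tau_p$ near $(\mu_0,\dots,\mu_0)\in\C^p$, with $\tau_j(\mu_0,\dots,\mu_0)=\zeta^j$, that have the following property. For each nearby $\boldsymbol\mu=(\mu_1,\dots,\mu_p)$, the group $G_\gamma$ acts on $\C^p$ with $x_1$ a reflection, $m=\diag(\mu_j)$ and $t=\diag(\tau_j(\boldsymbol\mu))$.
\end{lem}

For a monic $d\times d$ matrix polynomial $P(z)$ of degree $p$, let $Y_P$ be multiplication by $z$ on $\C[z]^d/P\,\C[z]^d$.

\begin{lem}\label{companion}
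Let $f_0\in\C^*$. Suppose that $P(0)$ is invertible and that $1$ is not an eigenvalue of $R=-f_0^cP(0)^{-1}$. Then $G_{\delta_p^q}$ has a $pd$-dimensional representation with $f=f_0$ and $y=Y_P$, in which the action of $x_1$ on the image of $x_1-1$ is conjugate to $R$.
\end{lem}

When $P=(z-y_1)\cdots(z-y_p)$ is scalar, $R$ is the number
\begin{equation}\label{newmu}
\mu'=(-1)^{p-1}f_0^c/(y_1\cdots y_p).
\end{equation}

Let $\mathcal R$ be the space of tuples $(X_i,L_i)_{i=1}^p$, where $\C^p=L_1\oplus\dots\oplus L_p$ is a decomposition into lines, $X_i\in\GL_p\C$, and $(X_i-1)\C^p\subset L_i$. The group $B_p$ acts on $\mathcal R$: the generator $\s_i$ replaces the entries in positions $i,i+1$ with $(X_iX_{i+1}X_i^{-1},X_iL_{i+1})$ and $(X_i,L_i)$. The action preserves the product $X=X_1\cdots X_p$. In a $p$-dimensional KCH irrep of $\hat\gamma$, the pairs $(x_i,U_{x_i})$ form a point of $\mathcal R$ fixed by $\gamma$.

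\begin{lem}\label{scaling}
Suppose that $\gamma$ fixes a point of $\mathcal R$ with product $X$. Then for all but finitely many $\kappa\in\C^*$, the knot $\hat\gamma$ has a $p$-dimensional KCH irrep in which $x_1\cdots x_p=\kappa X$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Call a point of $C$ \emph{realized} if it is the peripheral value of an $r$-dimensional KCH irrep. Given $p$ realized points $(\mu_j,\lambda_j)$, the sum $W$ of the corresponding irreps is reduced and has dimension $pr$. On $U$ we have $m=\diag(\mu_j)$ and $\ell=\diag(\lambda_j)$, with all $\mu_j\ne1$. Note also that in any representation of $G_\gamma$ we may multiply $t$ by a nonzero scalar.

If $\mu$ is constant on $C$, say $\mu=\mu_0$, choose $\lambda_0$ so that all the points $(\mu_0,\lambda_0\zeta^j)$ are realized. Lemmas \ref{local} and \ref{extend} then give $\ar(K_n(\gamma))\ge pr$ for all $n$ and $\gamma$. So assume from now on that $\mu$ is not constant.

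(a) Near a general point, $C$ is a graph $\lambda=g(\mu)$ over a neighbourhood of some $\mu_0\ne1$, and all its points there are realized. For $\varepsilon$ near $0$, set $\mu_j=\mu_0\exp(\varepsilon\xi_j)$ and consider the equations
\[\exp(\xi_j)\,g(\mu_j)/g(\mu_0)=\tau_j(\boldsymbol\mu),\qquad 1\le j\le p,\]
in the unknowns $\xi_j$. At $\varepsilon=0$ they read $\exp(\xi_j)=\zeta^j$, and have a nondegenerate solution. By the implicit function theorem they have a nearby solution for $\varepsilon=1/n$ whenever $|n|$ is large. For this solution,
\[g(\mu_j)\mu_j^n=g(\mu_0)\mu_0^n\,\tau_j(\boldsymbol\mu).\]
So $t=\ell m^n$ acts on $U$ as a scalar multiple of $\diag(\tau_j(\boldsymbol\mu))$. Now apply Lemmas \ref{local} and \ref{extend}.

(b) Let $Z$ be the set of zeros of $\mu$ on the smooth projective model of $C$, and put
\[s=-\frac1{\deg\mu}\sum_{z\in Z}\ord_z\lambda .\]
Use framing $n=0$, and regard $f=\lambda^p\mu^q$ and $y=\lambda^c\mu^e$ as coordinates on $(\C^*)^2$. If $|q/p-s|>1$, then
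\[\deg(f|_C)\ge\Big|\sum_{z\in Z}\ord_zf\Big|=p\,|q/p-s|\deg\mu>p .\]
A general fibre $f=f_0$ on $C$ therefore contains $p+1$ realized points, and these have distinct values of $y$. Different choices of $p$ of them give different values of \eqref{newmu}, so some choice has $\mu'\ne1$. For this choice and $P=\prod(z-y_j)$, the action of $f,y$ on $U$ is conjugate to that in Lemma \ref{companion}, and $x_1$ is a reflection. Apply Lemma \ref{extend}.

(c) Consider the KCH irreps $\rho\colon\pi_K\to\GL_r\C$ with peripheral value on $C$ and $\rho(m)=\diag(\mu,1,\dots,1)$. They form a locally closed algebraic set on which $\mu$ takes infinitely many values. This set contains a curve on which $\mu$ is not constant. Hence there is a finite set $E\subset\C$, containing $0$ and $1$, such that near every point outside $E$ there is a holomorphic family $\rho_z$ of such irreps with $\mu=z$.

By Lemma \ref{scaling}, $\hat\gamma$ has a $p$-dimensional KCH irrep $V$ in which $M=x_1\cdots x_p$ has no eigenvalue in $E$. Choose a family $\rho_z$ near each eigenvalue of $M$, and substitute $z=M$ in the matrix entries by holomorphic functional calculus. This gives a representation of $\pi_K$ on $W=\C^r\otimes V$. It is an iterated extension of irreps $\rho_z$, so it is reduced. We have $U=V$, and on this space $m=M$ and $\ell m^n=\eta$. Regard $V$ as a representation of $G_\gamma$ with $t=\eta$, and apply Lemma \ref{extend}.
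\end{proof}

\begin{proof}[Proof of Corollary \ref{twists}]
The first statement follows from Theorems \ref{cornwell} and \ref{main}(a), since the satellite is a closed $kp$-braid. The second is the case $k=1$.

For the third, a nontrivial knot has $\operatorname{SL}_2\C$ representations whose peripheral eigenvalues $(M,L)$ fill out a curve other than $L=1$ \cite{BZ,DG}. At a general point $L\ne1$, so the representation is irreducible. Also $M\ne\pm1$ there. Otherwise $L$ would be nonconstant, and $m$, which commutes with $\ell$, would be scalar. Multiplying by the character $m\mapsto M$ gives KCH irreps with peripheral values $(M^2,L)$. So $K$ has a curve of rank $2$.
\end{proof}

\subsection{Supporting lemmas}\label{SecLemmas}

\begin{proof}[Proof of Lemma \ref{companion}]
Write the space as $\bigoplus_{i=0}^{p-1}z^i\C^d$. Define $H(z^iv)=z^{i+1}v$ for $i<p-1$ and $H(z^{p-1}v)=f_0^cv$. Put $x_1=HY_P^{-1}$. Then $(x_1y)^p=f_0^c$, so this defines a representation of \eqref{cablegroup}. The map $x_1$ fixes $V_1=\bigoplus_{i\ge1}z^i\C^d$ pointwise. Since $Y_P(z^{p-1}v)\equiv-P(0)v$ modulo $V_1$, it induces $R$ on the quotient by $V_1$. As $R-1$ is invertible, the image of $x_1-1$ is a complement to $V_1$.
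\end{proof}

The other two lemmas use coordinates on $\mathcal R$. Given $L=(L_1,\dots,L_p)$, put $F_i=L_1+\dots+L_i$ and $F^i=L_{i+1}+\dots+L_p$. Let $\Pi_i$ be the projection to $F^i$ along $F_i$. At a point of $\mathcal R$, the product $Q_i=X_{i+1}\cdots X_p$ satisfies
\begin{equation}\label{coords}
Q_i=1+\Pi_i(X-1),
\end{equation}
because $Q_i-1$ has image in $F^i$ and $X-Q_i$ has image in $F_i$. Conversely, if the maps \eqref{coords} are invertible, then $X_i=Q_{i-1}Q_i^{-1}$ defines a point of $\mathcal R$. Thus $\mathcal R$ is identified with the open set of pairs $(X;L)$ for which every $\Pi_iX|_{F^i}$, $0\le i<p$, is invertible. This set is preserved by $X\mapsto\kappa X$.

\begin{proof}[Proof of Lemma \ref{scaling}]
The map $Q_i$ preserves $F^i$, and $X_1\cdots X_{i-1}$ is trivial modulo $F_{i-1}$. So $F_{i-1}+XF^i=F_{i-1}+X_iF^i$, and therefore
\[X_iL_{i+1}=(L_i+L_{i+1})\cap(F_{i-1}+XF^i).\]
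The right side is unchanged when $X$ is rescaled. Hence $(X;L)\mapsto(\kappa X;L)$ commutes with the action of $B_p$.

So $(\kappa X;L)$ is fixed by $\gamma$, and it defines a representation of $\pi_{\hat\gamma}$ with $(\det x_1)^p=\kappa^p\det X$. For all but finitely many $\kappa$, we have $\det x_1\ne1$ and $\kappa X-1$ is invertible. Then $x_1$ is a reflection and the representation is reduced.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Write $\gamma\cdot(X;L)=(X;\Gamma(X,L))$, and take $X=\diag(\mu_j)$. For a diagonal matrix $T$, conjugation by $T^{-1}$ sends $(X;L)$ to $(X;T^{-1}L)$. So $x_i\mapsto X_i$, $t\mapsto T$ defines a representation of $G_\gamma$ provided that
\begin{equation}\label{fixed}
T\,\Gamma_i(X,L)=L_i,\qquad1\le i\le p.
\end{equation}
Let $\mathbb T=(\C^*)^p/\C^*$. We identify this torus both with the diagonal matrices modulo scalars and with the lines spanned by vectors having no zero coordinate. Fix $L_1=1\in\mathbb T$, and regard \eqref{fixed} as an equation for $(T,L_2,\dots,L_p)\in\mathbb T^p$.

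When $X=\mu_0$ is scalar, $X_i$ multiplies $L_i$ by $\mu_0$ and fixes the other lines pointwise. Hence $\Gamma_i=L_{\pi(i)}$ for a $p$-cycle $\pi$ determined by $\gamma$. Equation \eqref{fixed} then describes the kernel of the homomorphism
\[\mathbb T^p\to\mathbb T^p,\qquad(T,L_2,\dots,L_p)\mapsto(TL_{\pi(i)}L_i^{-1})_i .\]
The kernel is given by $T^p=1$ and $L_{\pi^j(1)}=T^{-j}$. It is finite, so the homomorphism is a local isomorphism. At the kernel element with $T=\diag(\zeta^j)$, the lines $L_i$ are independent by Vandermonde's determinant.

The implicit function theorem now gives a solution of \eqref{fixed} depending holomorphically on $\boldsymbol\mu$. Normalize the last entry of $T$ to be $1$, and let the $\tau_j$ be its entries. Since $\det X_1$ is close to $\mu_0\ne1$, the map $X_1$ is a reflection.
\end{proof}

\section{Iterated torus knots}\label{SecIter}

In this section $\alpha\in B_k$ is arbitrary, $K=\hat\alpha$, and $t=\ell m^{w(\alpha)}$. We write $\alpha'\in B_{kp}$ for the cabled braid, whose closure is $K(\alpha,\delta_p^q)$. We prove the two halves of Theorem \ref{iterated} separately.

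\subsection{Sufficiency of (L)}
Call a finite multiset of points $(\mu_j,\tau_j)\in(\C^*)^2$ \emph{admissible} for $\alpha$ if, for all but finitely many $\kappa\in\C^*$, there is a maximal representation in which $m,t$ act on $U$ as $\diag(\kappa\mu_j),\diag(\tau_j)$. Admissibility is preserved by unions and by a common rescaling of the $\mu_j$. Following \eqref{fy}, we use $f=\tau^p\mu^q$ and $y=\tau^c\mu^e$ as coordinates on $(\C^*)^2$.

\begin{lem}\label{step}
Suppose that an admissible multiset for $\alpha$ is divided into parts. Suppose that on the $i$th part $f$ has a constant value $f_i$, and the values of $y$ are the eigenvalues, with multiplicity, of a diagonalizable $Y_{P_i}$ with $\deg P_i=p$. If each $R_i=-f_i^cP_i(0)^{-1}$ is diagonalizable, then the points $(\nu,f_i\nu^{-q})$, where $\nu$ runs over the eigenvalues of the $R_i$, form an admissible multiset for $\alpha'$.
\end{lem}

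\begin{proof}
Multiplying $\mu$ by $\kappa$ replaces $f_i$, $P_i(z)$ and $R_i$ with $\kappa^qf_i$, $\kappa^{ep}P_i(\kappa^{-e}z)$ and $\kappa R_i$. For all but finitely many $\kappa$, Lemma \ref{companion} applies to each part and Lemma \ref{extend} applies to their sum. The result is maximal for $\alpha'$ because $\dim U=p\dim U_{x_1}$. Its blackboard longitude is given by \eqref{tprime}.
\end{proof}

Any $p$ distinct points with the same value of $f$ can serve as a part, and they yield one point, given by \eqref{newmu}.

Call $\alpha$ \emph{full} if a single point $(1,\eta_1)$ is admissible. By Theorem \ref{cornwell}, this is equivalent to $\ar(\hat\alpha)=k$. Call $\alpha$ \emph{flexible} if it is full and there are $\eta\in\C^*$ and $h\in\Z$, with $|h|\ge5$, such that
\[\mathcal S(\theta)=\{(\theta,\eta\theta^{-h}),\ (\theta^{-1},\eta\theta^{h})\}\]
is admissible for all $\theta\ne0,\pm1$. The first half of Theorem \ref{iterated} follows by induction from the next proposition.

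\begin{prop}
\textup{(i)} If $\alpha$ is full and $|q|>p$, then $\alpha'$ is full.
\textup{(ii)} If $\alpha$ is full and $|q|\ge p+2$, then $\alpha'$ is flexible.
\textup{(iii)} If $\alpha$ is flexible, then $\alpha'$ is flexible for every $q$.
\end{prop}

\begin{proof}
(i) Every point $(\mu,\eta_1)$ is admissible, and $|q|$ of these points have $f=1$. Apply Lemma \ref{step} to $p$ of them.

(ii) Let $y_1,\dots,y_{p+2}$ be the values of $y$ at $p+2$ of these points. For $\xi\in\C$, put
\[A_1=\begin{pmatrix}y_1&1\\0&y_2\end{pmatrix},\quad A_2=\begin{pmatrix}y_3&0\\\xi&y_4\end{pmatrix},\quad P=(z-A_1)(z-A_2)\prod_{j=5}^{p+2}(z-y_j).\]
The factorization makes $Y_P$ block triangular, with diagonal blocks $A_1$, $A_2$ and $y_jI_2$. These blocks are diagonalizable and have disjoint spectra, so $Y_P$ is diagonalizable.

The matrix $R=-P(0)^{-1}$ has a determinant $\nu^2$ independent of $\xi$, while its trace takes every value. So for any $\theta\ne0,\pm1$ we can arrange that its eigenvalues are $\nu\theta^{\pm1}$. By Lemma \ref{step}, the pair of points $(\nu\theta^{\pm1},\nu^{-q}\theta^{\mp q})$ is admissible for $\alpha'$. Coprimality and $|q|\ge p+2$ force $|q|\ge5$. So $\alpha'$ is flexible, with $h'=q$.

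(iii) By (ii) we may assume that $|q|\le p+1$. Then $a=q-ph$ has $|a|\ge4p-1$. So there are at least $2p-1$ disjoint pairs $\{\omega,\omega^{-1}\}$ with $\omega^a=1$ and $\omega\ne\pm1$. On the two points of $\mathcal S(\theta)$ we have
\[f=\eta^p\theta^{\pm a},\qquad y=\eta^c\theta^{\pm(e-hc)}.\]

We first show that $\alpha'$ is full. Each $\mathcal S(\omega)$ consists of two points with $f=\eta^p$. If $p$ is even, take $p/2$ of these pairs. If $p$ is odd, take a point $(\mu,\eta_1)$ with $f=\eta^p$, together with $(p-1)/2$ of the pairs that do not contain it. In either case we have $p$ distinct points to which Lemma \ref{step} applies.

Now fix $\theta\ne0,\pm1$. At most two of the pairs $\{\omega,\omega^{-1}\}$ meet $\{\pm\theta^{-1}\}$. Choose $\lfloor p/2\rfloor\le2p-3$ of the others, and add $1$ if $p$ is odd. This gives a set $\Omega$ of $p$ distinct $a$th roots of unity with product $1$, such that $\theta\omega\ne\pm1$ for all $\omega\in\Omega$. The admissible multiset $\bigcup_{\omega\in\Omega}\mathcal S(\theta\omega)$ divides into two parts. Each consists of $p$ distinct points, and they have $f=\eta^p\theta^{\pm a}$. Since $ac-p(e-hc)=1$, formula \eqref{newmu} gives $\mu'=(-1)^{p-1}\theta^{\pm1}$. Then
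\[f\mu'^{-q}=(-1)^{(p-1)q}\eta^p\theta^{\mp ph}.\]
So $\alpha'$ is flexible, with $h'=ph$.
\end{proof}

\subsection{Necessity of (L)}
Call $\alpha$ \emph{rigid} if there is a sign $\eta=\pm1$ such that $t=\eta$ on $U$ in every maximal representation. The one-strand braid is rigid, and a $k$-dimensional KCH irrep is maximal. So the second half of Theorem \ref{iterated} follows by induction from the next proposition.

\begin{prop}\label{rigid}
If $\alpha$ has no maximal representation, then neither does $\alpha'$. If $\alpha$ is rigid, then $\alpha'$ has no maximal representation when $|q|<p$, and $\alpha'$ is rigid when $|q|=p+1$.
\end{prop}

\begin{proof}
Let $W$ be maximal for $\alpha'$, and put $U'=U_{x_1}$. By Lemma \ref{restrict}, $W$ is maximal for $\alpha$, which proves the first claim, and
\begin{equation}\label{direct}
U=U'\oplus yU'\oplus\dots\oplus y^{p-1}U'.
\end{equation}
Suppose that $\alpha$ is rigid. By \eqref{fy}, we have $y^q=\eta f^e$ on $U$. The central element $f$ preserves $U'$, so $y^{|q|}U'=U'$. This contradicts \eqref{direct} if $|q|<p$.

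Now let $q=\varepsilon(p+1)$ with $\varepsilon=\pm1$. Then $y^{p+1}$ acts on $U$ as $Z=\eta f^{\varepsilon e}$. Define endomorphisms $A_i$ of $U'$ by
\[y^pu=\sum_{i=0}^{p-1}y^iA_iu,\qquad u\in U'.\]
They commute with $f$. We have $y^pf^{-c}=x_p^{-1}\cdots x_1^{-1}$, and $x_2,\dots,x_p$ act trivially modulo $yU'+\dots+y^{p-1}U'$. Hence $A_0=f^cx_1^{-1}$ on $U'$.

Put $B=-A_{p-1}$. Comparing components in $y^{p+1}u=Zu$ gives $A_{i-1}=A_iB$ for $1\le i<p$, and $-A_0B=Z$. Thus $B^{p+1}=Z$ and $x_1=-f^cZ^{-1}B$ on $U'$. Therefore
\[x_1^q=(-1)^{p+1}\eta^pf^{cq-pe}=(-1)^{p+1}\eta^pf\]
on $U'$. By \eqref{tprime}, $t'$ acts on $U'$ as $(-1)^{p+1}\eta^p$.
\end{proof}

Rigidity also gives a converse to Theorem \ref{main}(c) for all patterns. By Proposition \ref{rigid}, it applies in particular to the torus knots $T(k,k+1)$.

\begin{prop}\label{converse}
Suppose that $k$ meridians generate $\pi_K$, and that $\ell m^n$ is a scalar on $U$ in every maximal representation. If $\gamma\in B_p$ and $\ar(K_n(\gamma))=kp$, then $\ar(\hat\gamma)=p$.
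\end{prop}

\begin{proof}
Apply Lemma \ref{restrict} to a KCH irrep of dimension $kp$. Then $U$ is the direct sum of the lines $U_{x_i}$, and $t$ is a scalar on $U$. So $(x_i|_U,U_{x_i})_i$ is a point of $\mathcal R$ fixed by $\gamma$, and Lemma \ref{scaling} applies.
\end{proof}

\section{The failure of supermultiplicativity}\label{SecCounter}

\subsection{The group of $J$}
Let $\alpha$ and $J$ be as in Theorem \ref{counter}. Label the four incoming strands by meridians $a,b,c,d$, with $m=a$. These letters have no other meaning in this section. The labels change as follows:
\[(a,b,c,d)\xrightarrow{\s_2^{-1}}(a,c,b',d)\xrightarrow{\s_1\s_3}(v,a,d',b')\xrightarrow{\s_2^3}(v,a',d'',b')\xrightarrow{\s_1^2\s_3}(a,b,c,d).\]
The first two steps give $b'=c^{-1}bc$, $v=aca^{-1}$ and $d'=b'db'^{-1}$. The last gives
\[d''=d,\qquad c=db'd^{-1},\qquad b=va'v^{-1},\qquad a=bvb^{-1}.\]
Hence $v,c,a',b'$ lie in $\langle a,b\rangle$, and $a,b,d$ generate $\pi_J$. The third step gives $a'\in\langle a,d'\rangle$ and $a'd=ad'$. So we may define
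\begin{equation}\label{gdef}
g=a'^{-1}a=dd'^{-1}=cb'^{-1}.
\end{equation}
Setting $g=1$ gives $a'=a$, $d'=d$ and $b=c=b'$. The relations then become
\[aba=bab,\qquad ada=dad,\qquad bd=db.\]
So the quotient of $\pi_J$ by the normal closure of $g$ is $B_4$, with standard generators $b,a,d$.

Following the knot from the first strand, we visit the incoming positions $1,4,2,3$ in turn. The four passes through the braid give, in this quotient,
\begin{equation}\label{longitude}
\ell m^7=(ba)(db^{-1})(vdab)(u),\qquad\text{where } u=ada^{-1},\ v=aba^{-1}.
\end{equation}

\begin{lem}\label{estimate}
There is a constant $C_0$ with the following property. For every representation $W$ of $\pi_J$, the rank of $\ell m^8-1$ on $U$ is at most $C_0D$, where
\[D=3\dim U-\dim(U_a+U_b+U_d).\]
In particular, $\ell m^8=1$ on $U$ in every maximal representation.
\end{lem}

\begin{proof}
We first show that $\rk(g-1)\le2D$. Put $H=U_a+U_b$ and $Z=H\cap U_d$, so that $D=2\dim U-\dim H+\dim Z$. The space $H$ is $b'$-invariant, so $H\cap U_{d'}=b'Z$. By \eqref{span},
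\begin{align*}
U_{a'}&\subset H\cap(U_a+U_{d'})=U_a+b'Z=:H_1,\\
U_c&\subset H\cap(U_{b'}+U_d)=U_{b'}+Z=:H_2.
\end{align*}
Since $b=cb'c^{-1}$, we have $U_b\subset H_2$, and so $H_1+H_2=H$. By \eqref{gdef}, $U_g\subset H_1\cap H_2$. Hence
\[\dim U_g\le2\dim U+2\dim Z-\dim H=D+\dim Z\le2D.\]

For elements $X,Y$ of the group ring, write $X\sim Y$ if the rank of $X-Y$ on $W$ is at most a constant times $D$, with the constant independent of $W$. This relation respects sums and products. We have just shown that $g\sim1$, so elements with the same image in $B_4$ are related by $\sim$.

The spaces $U_a,U_b,U_d$ meet pairwise in dimension at most $D$. So if $X\sim Y$, and $X,Y$ have images in two different ones of these spaces, then $X\sim0$. Applying this to $(b-1)(d-1)\sim(d-1)(b-1)$ gives
\begin{equation}\label{commute}
b(d-1)\sim d-1,\qquad d(b-1)\sim b-1.
\end{equation}
Next, $(ab-b+1)(a-1)$ has image in $U_a$, and
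\[(ab-b+1)(a-1)\sim(b-1)ab-(b-1)(a-1),\]
where the right side has image in $U_b$. So $ab(a-1)\sim(b-1)(a-1)$. By symmetry, $ba(b-1)\sim(a-1)(b-1)$. Hence
\[ba^2b(a-1)\sim(a-1)(b-1)(a-1)\sim-a(a-1).\]
The same holds with $d$ in place of $b$. Writing $A=a-1$, we obtain
\begin{equation}\label{trefoil}
bavA\sim-A,\qquad dauA\sim-A.
\end{equation}

We now apply \eqref{longitude} to $A$, starting from the right. Since $uA\sim(d-1)u$, equation \eqref{commute} gives $buA\sim uA$. So $dabuA\sim-A$ by \eqref{trefoil}. Since $vA\sim(b-1)v$ and $b^{-1}v\sim va^{-1}$, equation \eqref{commute} also gives $db^{-1}vA\sim vAa^{-1}$. Therefore
\[\ell m^7A\sim-ba\,db^{-1}vA\sim-bavAa^{-1}\sim Aa^{-1}.\]
This says that $(\ell m^8-1)A\sim0$.
\end{proof}

\subsection{Cables of $J$}

\begin{proof}[Proof of Theorem \ref{counter}]
For all but finitely many $\mu$, the reduced Burau representation of $B_4$ is irreducible of dimension $3$, with the standard generators acting as reflections of eigenvalue $\mu$. Pulling it back to $\pi_J$ shows that $\ar(J)=3$. By Lemma \ref{estimate}, $\lambda\mu^8=1$ is a curve of rank $3$.

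Suppose that $J$ is the closure of a braid $\beta$ on fewer than four strands. Then $\beta\in B_3$, and Theorem \ref{cornwell} forces $w(\beta)=8$. The slice-Bennequin inequality \cite{Rud} states that the slice genus of a knot closing a $k$-braid of writhe $w$ satisfies $2g_4\ge w-k+1$. Equality holds for products of conjugates of the $\s_i$. Applied to $\beta$, it gives $g_4(J)\ge3$. But
\[\alpha=(\s_2^{-1}\s_1\s_2)(\s_2^{-1}\s_3\s_2)\s_2^2\s_1^2\s_3\]
is a product of seven such conjugates, so $g_4(J)=2$. This contradiction shows that $\alpha$ has minimal index.

(c) This follows from Theorem \ref{main}(c), Lemmas \ref{restrict} and \ref{estimate}, and Proposition \ref{converse}. For the statement about cables, note that by Theorem \ref{iterated} the closure of $\delta_p^q$ has augmentation rank $p$ exactly when $|q|>p$.

(b) Since $w(\alpha)=7$, we have $K(\alpha,\delta_p^{p+1})=J_8(\delta_p)$. Let $W$ be a KCH irrep of this knot, of dimension $3p-D$. By Lemmas \ref{restrict} and \ref{estimate}, the fixed space of $t=\ell m^8$ in $V=\sum U_{x_i}$ has dimension at least
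\[p-2D/3-C_0D\ge p-(C_0+1)D.\]
On the other hand, $V$ is spanned by the lines $y^iU_{x_1}$. So $f$ is a scalar on $V$, and $y$ has a cyclic vector in $V$. Here $q=1$, so $t=yf^{-e}$ by \eqref{fy}. The fixed space of $t$ is therefore the kernel of $y-f^e$, which has dimension at most $1$. Hence $D\ge(p-1)/(C_0+1)$, and we may take $\epsilon=1/(2C_0+2)$.

(a) The knot is $J_{2,17}$, and its augmentation rank is at most $5$ by (b). For the lower bound, map $B_4$ onto $B_3$ by $d\mapsto b$, and pull back the two-dimensional Burau representation. Since $bv=va$, the word \eqref{longitude} becomes $(bav)^2a$. Here $U_a\cap U_b=0$, so the derivation of \eqref{trefoil} gives $bav=-1$ on $U$. Thus $\lambda\mu^6=1$ is a curve of rank $2$.

For general $\mu$, add the rank $2$ irrep at $(\mu,\mu^{-6})$ to the rank $3$ irrep at $(\mu^5,\mu^{-40})$. These points are distinct, and $\lambda^2\mu^{17}$ has the same value at both. Formula \eqref{newmu} gives $\mu'^2=\mu^6\ne1$. Lemmas \ref{companion} and \ref{extend} then produce a KCH irrep of $J_{2,17}$ of dimension $5$.
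\end{proof}

\subsection{Remaining questions}
Theorem \ref{main} gives the bound $p\ar(K)$ only when the top rank of $K$ is attained along a curve. This holds for closed braids of full rank, for two-bridge knots and for $J$. We have not proved it in general.

\begin{ques}
Does every knot $K$ have a curve of rank $\ar(K)$?
\end{ques}

Theorem \ref{counter} shows that \eqref{conj} can fail when only the hypothesis on $\gamma$ is kept. Suppose instead that we keep only the hypothesis $\ar(\hat\alpha)=k$. The proof of Theorem \ref{main}(c) gives $\ar(K(\alpha,\gamma))\ge k\dim V$ for any KCH irrep $V$ of $\hat\gamma$ in which $x_1\cdots x_p$ has no eigenvalue in a finite set $E$ depending only on $\alpha$. We have not been able to remove this proviso.

\begin{ques}
Does \eqref{conj} hold for every $\gamma$ when $\alpha\in B_k$ and $\ar(\hat\alpha)=k$?
\end{ques}

\end{document}
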